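\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{conj}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\tube}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\trunk}{trunk}

\title{The Knot Entropy Conjecture in lattice tubes of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic number of $n$-edge embeddings of a fixed knot or non-split link in any rectangular tube of the simple cubic lattice. For a knot with $f$ prime factors it is $An^f\mu^n(1+O(1/n))$, where $\mu$ is the growth constant of unknots in that tube. This proves the tube version of the Knot Entropy Conjecture for all knots and all tubes, and shows that the unknot exponent is zero. Earlier work treated the $2\times1$ tube, up to constant factors, and left the unknot exponent open. For links the same asymptotic form holds, but in wide tubes the exponent can be smaller than the number of prime factors, contrary to conjecture. The main step is to show that long stretches without a 2-section are exponentially rare. It combines Seifert surfaces, a finiteness theorem for compressions of level spheres of an unknot, and a variational argument.
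\end{abstract}

\section{Introduction}

Self-avoiding polygons in $\mathbb Z^3$ are a standard model of ring polymers. All but exponentially few long polygons are knotted \cite{Pip89,SW88}, and it is natural to ask how many have a given knot type $K$. Orlandini, Tesi, Janse van Rensburg and Whittington \cite{Orl98} predicted that the ratio of this number to the number of unknots is asymptotic to a constant times $n^{f_K}$, where $n$ is the length and $f_K$ is the number of prime factors of $K$. This is the \emph{Knot Entropy Conjecture}. Simulations support it, on and off the lattice \cite{BOS10,CDSSU26,Orl98}, but in $\mathbb Z^3$ even the equality of the exponential growth rates is open.

This paper concerns the version for tubes. The $M_1\times M_2$ tube $\tube$ is the sublattice $0\le y\le M_1$, $0\le z\le M_2$ of $\mathbb Z^3$. Let $p_{\tube,n}(L)$ count the $n$-edge embeddings in $\tube$ of a non-split link $L$, up to translation in the $x$-direction. Knots are included, $0_1$ is the unknot, and $n$ is always even. Put $\mu=\lim p_{\tube,n}(0_1)^{1/n}$.

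\begin{conj}[{\cite{BES19}, \cite[Conjecture 2]{BIA}}]\label{conj}
For every tube $\tube$ and every non-split link $L$ embeddable in it, there is a constant $A_{\tube,L}>0$ with
$p_{\tube,n}(L)=A_{\tube,L}\,n^{f_L}\mu^n(1+o(1))$.
\end{conj}

The closest earlier result is due to Beaton, Ishihara, Atapour, Eng, Vazquez, Shimokawa and Soteros \cite{BIA,BIAletter}. For the $2\times1$ tube $\tube^*$ they proved that
\begin{equation}\label{eq:old}
C_1n^{f_L}p_{\tube^*,n}(0_1)\le p_{\tube^*,n}(L)\le C_2n^{f_L}p_{\tube^*,n}(0_1)
\end{equation}
for large $n$. Their upper bound uses the fact that prime links in $\tube^*$ are 4-plats, and their lower bound uses a transfer-matrix computation for that tube. They left open the existence of the amplitudes, the existence of the unknot exponent, and the case of larger tubes.

To state our result, call a plane $x=j+\frac12$ a \emph{2-section} of an embedding if it meets exactly two edges. Cutting at all 2-sections divides the embedding into \emph{pieces}. We close a piece by joining its two ends in each cutting plane by an arc in that plane, and call it \emph{trivial} if the result is the unknot. Let $\ell_\tube(L)$ be the largest number of non-trivial pieces in an embedding of $L$ in $\tube$.

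\begin{thm}\label{thm:main}
Let $M_1\ge2$ and $M_2\ge1$. There is $\theta\in(0,1)$, depending only on $\tube$, such that the following hold for every non-split link $L$ embeddable in $\tube$.
\begin{enumerate}
\item[(a)] There is a polynomial $Q_L$ of degree $\ell_\tube(L)$, with positive leading coefficient, such that
\[
p_{\tube,n}(L)=\bigl(Q_L(n)+O(\theta^n)\bigr)\mu^n .
\]
\item[(b)] We have $\ell_\tube(L)\le f_L$, with equality if $L$ is a knot, if $L$ is prime, or if $\tube=\tube^*$.
\item[(c)] If $L$ is the Borromean rings with a trefoil tied in each component, then $\ell_\tube(L)\le3<4=f_L$.
\end{enumerate}
\end{thm}

These are all the tubes that contain a non-trivial knot. In each of them, every embeddable knot $K$ satisfies
\begin{equation}\label{eq:knots}
p_{\tube,n}(0_1)=A_{\tube,0_1}\mu^n\bigl(1+O(\theta^n)\bigr),\qquad
p_{\tube,n}(K)=B_K\,n^{f_K}p_{\tube,n}(0_1)\bigl(1+O(1/n)\bigr)
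\end{equation}
with $B_K>0$. So Conjecture~\ref{conj} is true for all knots, and for all non-split links in $\tube^*$. The link in (c) embeds in every sufficiently wide tube, and there the conjecture is false. We do not prove the conjecture in $\mathbb Z^3$.

Theorem~\ref{thm:main} follows from a renewal argument, of the kind used for self-avoiding walks in \cite{CC86,Kes63}, once long pieces are known to be exponentially rare. A long piece is traversed by an even number of strands, and there are two cases. If there are four or more strands, a Seifert surface groups them into pairs, each of which by itself is part of an unknot. The pairs obstruct one another, and this costs entropy. If there are only two strands, they may still double back and hook around each other, as in a crocheted chain that can be undone only from a distant end. We show that, whatever happens at the distant ends, one of finitely many local changes makes such a chain thinner. The freedom to make these changes gains entropy. No computer calculation is used.

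Section~\ref{sec:back} contains the definitions. Sections~\ref{sec:pair} and~\ref{sec:neck} give the topology for the two cases, and Section~\ref{sec:gap} turns it into an exponential bound. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:size} deduces a product formula for $B_K$ and strong localization of the linked region, and Section~\ref{sec:disc} discusses what remains open.

\section{Background and definitions}\label{sec:back}

\subsection{Blocks and configurations}

We largely follow the terminology of \cite{BIA}. Write $\tube=\mathbb Z\times\Lambda$, where the cross-section $\Lambda$ has $N=(M_1+1)(M_2+1)$ \emph{sites}. A \emph{hinge} of a subgraph is its part in a plane $x=j$. A \emph{section} is its set of edges between consecutive hinges, and an \emph{$m$-section} has $m$ edges. We identify a section with its mid-plane.

A \emph{block} $w$ of \emph{span} $s$ is the part of a 2-regular subgraph of $\tube$ between two half-integer planes at distance $s$, taken up to translation. We count the two ends among its sections, and require all its sections to be non-empty. Its length $|w|$ is its number of vertices. A \emph{configuration} is a 2-regular subgraph of $\tube$ with no empty section, that is, a bi-infinite sequence of matching blocks of span one.

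A block \emph{occurs} in a tame link $J\subset\mathbb R^3$ if it is the intersection of $J$ with a slab $a\le x\le b$. Outside the slab, $J$ need not lie in the tube or on the lattice. Let $\cB_L$ be the set of blocks that occur in some link of type $L$, and let $X_L$ be the set of configurations all of whose blocks lie in $\cB_L$. With translation along the tube, $X_L$ is a subshift over a finite alphabet.

We use the uniqueness of prime decomposition for non-split links \cite{Has58}. In particular, a connected summand of the unknot is trivial. Recall that $\trunk(L)$ is the minimum, over all positions of $L$, of the largest number of points in a plane $x=\text{const}$.

\begin{prop}\label{prop:trunk}
{\rm(a) \cite[Theorem 1]{Ish17}} A link $L$ embeds in $\tube$ if and only if $\trunk(L)<N$.

{\rm(b) \cite[Theorem 1]{DZ17}} For knots, $\trunk(K_1\#K_2)=\max\{\trunk(K_1),\trunk(K_2)\}$.
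\end{prop}

\subsection{Morse tangles in a tube}

We need a version of Proposition~\ref{prop:trunk}(a) for tangles. A \emph{Morse tangle} is a concatenation, from left to right, of braids, cups (which create two points) and caps (which remove two). Its \emph{width} is the largest number of points on a regular level.

\begin{lem}\label{lem:morse}
{\rm(a)} A block that occurs in a knot, and has fewer than $N$ points at each end, is isotopic rel ends to a Morse tangle of width less than $N$.

{\rm(b)} Let $T$ be a Morse tangle of width less than $N$, with endpoints at sites, at least one cup or cap, and a positive even number of points on each regular level. After stretching, $T$ is isotopic rel ends to a block that has an $m$-section whenever $T$ has a regular level with $m$ points.
\end{lem}

\begin{proof}
(a) As in \cite{BIA}, collapse each maximal run of $N$-sections, merging the hinges at its two ends. No double edge arises, since the block has no closed component. Every hinge now consists of disjoint paths. Each is a cap, a cup, or a passage from left to right. Perturb the hinge so that the caps come first and the cups last.

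(b) Regard the edges of a section as tokens on sites. A hinge can slide a token to an adjacent empty site, remove two adjacent tokens, or create two on adjacent empty sites. It therefore suffices to realize by slides the braids between cups and caps.

Let $v_1,\dots,v_N$ be the path that snakes through $\Lambda$ along rows of $M_1+1\ge3$ sites. Sliding along this path connects all placements of $m$ tokens. The braid group is generated by the half twists $\sigma_i$ along the path between the $i$th and $(i+1)$st tokens.

Suppose $m\le N-2$. If the edge $v_iv_{i+1}$ lies in a row other than the last, put tokens $i,i+1$ there and leave the two adjacent sites of the next row empty. Otherwise $v_{i+2}v_{i+3}$ lies in a row other than the first; put the two tokens there and leave the adjacent sites of the preceding row empty. Moving the two tokens around the resulting unit square gives $\sigma_i^{\pm1}$.

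Suppose $m=N-1$. Such a level follows a cup or precedes a cap, which absorbs a half twist. So we need only the \emph{even} braids, those of even exponent sum. As $N$ is odd, there are at least three rows. Consider first a $3\times3$ square of sites with empty centre, and let $H$ be the group of braids obtained by slides within it. Number the tokens cyclically $0,\dots,7$, with odd numbers at the corners, and view them as the vertices of a convex octagon. For a set $I$ of tokens, let $\rho_I$ rotate $I$ by one step around its convex hull.

Moving the empty site around the four unit squares gives $\rho_{012},\rho_{234},\rho_{456},\rho_{670}\in H$. Products of three of these give the rotation of the heptagon omitting any odd token $o$. Conjugation by this rotation advances the members of a triple $I\not\ni o$ by one place, except that $o-1$ advances by two. Every triple misses one of the four pairs $\{o-1,o\}$, so every triple can be rotated rigidly. After a suitable rigid rotation, any one member can be advanced into a vacant next place relative to the others. Hence $\rho_I\in H$ for all triples $I$.

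Let $a_{ij}$ be the half twist along a chord, and put $\tau_j=a_{j,j+1}$. For $i\ne j,j+1$ we have $\rho_{\{i,j,j+1\}}=a_{ij}\tau_j$, so $Ha_{ij}=H\tau_j^{-1}$. Thus $H\tau_i^{-1}=H\tau_j^{-1}$ for non-adjacent $i,j$, and $H\tau_{j-1}=H\tau_j^{-1}$. All the cosets $H\tau_j^{\pm1}$ therefore coincide, and $H$ contains every even braid.

Finally, tokens $i,i+1,i+2$ can be put on consecutive sites in a $3\times3$ square that contains the empty site. If $v_{i+2}$ is not in the last row, use $v_i,v_{i+1},v_{i+2}$, with the empty site in the following row. Otherwise use $v_{i+1},v_{i+2},v_{i+3}$, with the empty site in the preceding row. So all even braids in each $\langle\sigma_i,\sigma_{i+1}\rangle$ are realized, and these generate the even subgroup.
\end{proof}

\section{Many strands: splitting into unknotted pairs}\label{sec:pair}

A \emph{strand} of a configuration is a component that runs from $x=-\infty$ to $x=+\infty$. The next theorem reduces every link type to the unknot.

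\begin{thm}\label{thm:pair}
Let $\nu$ be an ergodic invariant probability measure on $X_L$. There is $k\ge1$ such that almost every configuration consists of $2k$ strands, and these can be grouped into $k$ pairs, each of which is a configuration in $X_{0_1}$.
\end{thm}

\begin{proof}
A configuration in $X_L$ has finitely many closed components. By Poincar\'e recurrence it almost surely has none. Each end of an infinite component tends to $x=\pm\infty$. A component with both ends at $+\infty$ has a leftmost hinge. If such components occurred with positive probability, infinitely many would begin to the left of a given section and cross it, which is impossible. The same applies to $-\infty$. So almost surely every component is a strand. Sections are non-empty and even, so the number of strands is positive and even. By ergodicity it is a constant $2k$.

Fix such a configuration $\omega$. Call an interval $I$ of hinges \emph{paired} if the strands can be grouped into pairs whose restrictions to $I$ all lie in $\cB_{0_1}$. We claim that only finitely many intervals of any given length are unpaired. By recurrence, almost surely every interval is then paired. As there are finitely many groupings, one of them works for all intervals, which proves the theorem.

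To prove the claim, let $\Sigma$ be a Seifert surface for $L$, and mark $2k$ disjoint segments on $\bd\Sigma$. Consider a finite family of disjoint properly embedded arcs with endpoints in these segments. Call an arc \emph{trivial} if it bounds a disc together with part of a marked segment. Call two arcs \emph{parallel} if they are opposite sides of a rectangle whose other two sides lie in marked segments. The non-trivial arcs fall into at most $\beta$ parallel classes, where $\beta$ depends only on $k$ and the topological type of $\Sigma$. Indeed, after each marked segment is shrunk to a point, distinct classes are distinct edges of a triangulation with boundedly many vertices. Each class lies in the rectangle between its two outermost arcs, which may be degenerate. These rectangles are disjoint and have at most $4\beta$ corners in all.

Suppose the claim fails. Choose unpaired intervals $I_1,\dots,I_t$ with $t>4\beta$, and sections $\Pi_i^-,\Pi_i^+$ on either side of $I_i$. Take them so far apart that every strand visits
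\[
\Pi_1^-,\ I_1,\ \Pi_1^+,\ \Pi_2^-,\ \dots,\ I_t,\ \Pi_t^+
\]
in this order, all visits to one preceding all visits to the next. Mark on each strand a segment containing all these visits. Take a link of type $L$ that agrees with $\omega$ on a slab containing the marked segments. Span it by a copy of $\Sigma$ transverse to the planes $\Pi_i^\pm$, and apply the preceding paragraph to the arcs in which $\Sigma$ meets these planes.

For some $i$, neither $\Pi_i^-$ nor $\Pi_i^+$ contains a corner. Let $\gamma_a$ be the part of strand $a$ from its first visit to $\Pi_i^-$ to its last visit to $\Pi_i^+$. It contains no corner. It meets each of the two planes an odd number of times, so it contains an endpoint of a non-trivial arc $\alpha^\pm\subset\Pi_i^\pm$. Hence $\gamma_a$ lies in one side of one rectangle. The opposite side contains the other endpoint of $\alpha^-$, and so contains $\gamma_b$ for some strand $b$. The two sides are disjoint, so $b\ne a$. This groups the strands into pairs.

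The part of the rectangle between $\alpha^-$ and $\alpha^+$ is a disc. Its boundary is an unknot, which meets the slab of $I_i$ in exactly the strands $a$ and $b$. So $I_i$ is paired, a contradiction.
\end{proof}

\section{Two strands: thinning a neck of an unknot}\label{sec:neck}

Fix $p$ with $4\le2p<N$, and put $R=24p$ and $q=2Rp$. A \emph{neck} is a block $w$ with interior sections $S_{-q},\dots,S_q$, listed from left to right, such that:
\begin{itemize}
\item these sections, and both ends of $w$, have $2p$ points each;
\item all points of $w$ on the $S_j$ lie on two components $\gamma_1,\gamma_2$, which run from the left end of $w$ to the right end;
\item along each $\gamma_a$, all visits to $S_j$ precede all visits to $S_{j+1}$.
\end{itemize}

\begin{thm}\label{thm:thin}
For every neck $w$ there is a finite set $\mathcal W$ of blocks with the same ends as $w$, each having a section with fewer than $2p$ edges, with the following property. Whenever $w$ occurs in an unknot, replacing it by some member of $\mathcal W$ gives an unknot.
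\end{thm}

Compactify each plane $x=\text{const}$ to a sphere, so that $\mathbb R^3\subset\mathbb R\times S^2\subset S^3$. We call the spheres $S_j$ \emph{levels}, and use the same symbols for the punctured spheres in the knot exterior. Let $W[i,j]$ be the exterior of $w$ between $S_i$ and $S_j$. Theorem~\ref{thm:thin} will follow from the next statement.

\begin{prop}\label{prop:finite}
For every neck $w$ there is a finite set of curves on its levels such that, whenever $w$ occurs in an unknot $J$, one of these curves bounds a compressing disc for its level in the exterior of $J$.
\end{prop}

Finiteness results of this kind are known for handle additions to manifolds without essential annuli \cite{Lac02,SWu93}. The underlying idea, that a planar surface has a short boundary curve on average, also appears in \cite{JRS09}, and annuli are treated in a related setting in \cite{MSTW}. We prove an average length estimate up to twisting along annuli, and then use the two-strand condition to control that twisting.

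\subsection{An average length estimate}

Let $V$ be a compact, connected, orientable, irreducible 3-manifold. Let $F\subset\bd V$ be a compact incompressible surface with no closed component, such that the rest of $\bd V$ consists of incompressible annuli. A connected, orientable, properly embedded surface with non-empty boundary in $F$ is \emph{essential} if it is not a disc, is incompressible, and has no boundary compression along an arc in $F$. A \emph{twist} is a Dehn twist of $V$ along an essential annulus. On $F$ it acts by Dehn twists of opposite handedness about the two boundary curves.

Triangulate $V$ so that $F$ is a subcomplex with all its vertices on $\bd F$. Normal multicurves in the interior of $F$ then meet the edges minimally. We write $|\alpha|$ for the number of such intersections. This length extends continuously to measured laminations, and is linear in normal coordinates. We use two standard results.
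\begin{itemize}
\item[(N)] An essential surface is isotopic to a normal surface of least weight, which is a sum of surfaces from a finite list of fundamental ones. Each of its normal summands is incompressible, has no boundary compression in $F$, and has no sphere, projective plane or disc component. See \cite{JO84} and \cite[Theorem 4.1.36]{Mat07}, with boundary pattern $\bd F$.
\item[(J)] There are an $I$-bundle in $V$, meeting $F$ in its horizontal boundary, and a finite set of curves in $F$, such that every essential annulus is isotopic to a vertical annulus in the $I$-bundle or has its boundary curves in the finite set. This follows from the characteristic submanifold theorem \cite{JS79,Joh79}.
\end{itemize}

\begin{lem}\label{lem:avg}
There is a constant $C=C(V,F)$ such that, for every essential planar surface $P$ with $k$ boundary curves, some product $\phi$ of twists satisfies $|\phi(\bd P)|\le Ck$.
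\end{lem}

\begin{proof}
Suppose not. Then there are such surfaces $P_n$, with $k_n$ boundary curves, for which $b_n=|\bd P_n|$ cannot be reduced by products of twists and $b_n/k_n\to\infty$. Write $P_n$ as a sum of fundamental surfaces as in (N). No summand has positive Euler characteristic, so at most $k_n$ have negative Euler characteristic. After passing to a subsequence,
\[
P_n=P_n'+\sum_i a_{i,n}A_i,\qquad |\bd P_n'|=o(b_n),\qquad a_{i,n}/b_n\to t_i>0,
\]
where the $A_i$ are annuli or M\"obius bands. Thus $\bd P_n/b_n$ tends to the measured lamination $\lambda=\sum t_i\bd A_i$, and $|\lambda|=1$. Any combination of the $A_i$ with positive even coefficients is two-sided, and is a summand of $P_n$ for large $n$. By (N) it is a disjoint union of essential annuli and tori.

\emph{Case 1: $\lambda$ has a leaf that is not closed.} The lamination $\lambda$ is a limit of scaled boundaries of unions of essential annuli. By (J), apart from closed leaves, it is the preimage of a measured lamination on the base of the $I$-bundle. Take a minimal component of the latter that is not a closed curve, and the subsurface that it fills. Splitting a train track that carries this component makes all weights arbitrarily small \cite{PH92}. There are finitely many train tracks up to homeomorphism, and Dehn twists generate a subgroup of finite index in the mapping class group of a compact surface, orientable or not. So a product of Dehn twists in the subsurface shortens this component and fixes the others. It lifts to a product $\phi$ of twists of $V$ with $|\phi(\lambda)|<1$. Then $|\phi(\bd P_n)|<b_n$ for large $n$, a contradiction.

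\emph{Case 2: $\lambda=\sum s_jd_j$, with disjoint curves $d_j$ and $s_j>0$.} The equation $\sum t_i\bd A_i=\sum s_jd_j$ is linear with integer coefficients, so it also has a solution in positive even integers. This gives an essential normal annulus $A$ whose boundary curves $d,d'$ are among the $d_j$. Fix a small $\eta>0$ and put $m_n=\lfloor\eta b_n\rfloor$. For large $n$, $Q_n=P_n-m_nA$ is a normal surface. Since $\bd Q_n/b_n$ tends to a combination of the $d_j$, we can position $\bd Q_n$ normally so that it meets $d\cup d'$ in $i_n=o(b_n)$ points.

We obtain $\bd P_n$ from $\bd Q_n$ by adding $m_n$ parallel copies of each of $d$ and $d'$, and making the regular exchange at every crossing. Give a point of $\bd Q_n\cap d$ the sign $+1$ or $-1$ according as the exchange turns $\bd Q_n$ left or right. Let $r$ be the sum of these signs, and define $r'$ likewise for $d'$. Normal isotopy creates crossings in pairs of opposite sign, so we may compute $r$ and $r'$ with $Q_n$ transverse to $A$. As in \cite{Hat82}, the two ends of an arc of $Q_n\cap A$ have opposite signs, because $V$ is orientable. Hence $r'=-r$.

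Follow the resolved curve once around $d$. At each crossing it moves to a neighbouring copy of $d$, in the direction given by the sign, so it advances by $r$ copies in all. If $r=0$, at least $m_n-2i_n$ copies close up. Then $\bd P_n$ has more than $k_n$ components for large $n$, which is false. So $r\ne0$, and in particular $d$ and $d'$ are not parallel. Away from the outer $i_n$ copies, the resolved curve consists of $|r|$ parallel spirals, and deleting $|r|$ copies of $d$ removes one full turn. The same holds at $d'$, with the opposite handedness. A twist along $A$ therefore takes $\bd P_n$ to the shorter multicurve $\bd P_n-|r|(d+d')$, a contradiction.
\end{proof}

\subsection{Annuli running along a neck}

We may assume that $w$ occurs in some unknot $J$. If a level is compressible in $W[-q,q]$, Proposition~\ref{prop:finite} holds with a single curve. Until the end of its proof we assume that no level is.

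Let $|j|<q$. A \emph{column} is a ball between $S_{j-1}$ and $S_{j+1}$ that meets each of them in a disc, and whose remaining boundary is an incompressible annulus in $W[j-1,j+1]$.

\begin{lem}\label{lem:col}
There are no four disjoint columns.
\end{lem}

\begin{proof}
Exactly two arcs of $w$ run from $S_{j-1}$ to $S_{j+1}$, and they contain all the punctures of $S_j$. Among four disjoint columns there would be two, $Z_1$ and $Z_2$, that miss both arcs. Isotope $S_j$ in the exterior so that it meets their annuli in core circles only. Take an innermost such circle on $S_j$, say on $\bd Z_1$. The innermost disc $D$ that it bounds must contain a puncture, so $D$ lies outside both columns. Join $D$ to the left part of $\bd Z_1$, and push that part slightly into $Z_1$. The resulting sphere is crossed once by a path through $Z_1$, so it separates $S_{j-1}$ from $S_{j+1}$. But it misses $Z_2$, which is impossible.
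\end{proof}

The group $\pi_1(S_0)$ is non-abelian, so by the loop theorem $S_0$ compresses in the exterior of $J$. By symmetry we need only treat unknots in which it compresses to the right. Let $Y$ be the exterior of $J$ to the right of $S_0$.

Remove from $Y$ the interiors of finitely many disjoint balls $B_i$ lying to the right of $S_f$, where $\bd B_i$ meets $J$ transversely in $2n_i\ge2$ points. We allow $\bd B_1=S_f$. Call the result $V$, and let $G$ be the union of the punctured spheres $\bd B_i$. We call $V$ a \emph{region of height $f$} if $S_f$ and $G$ are incompressible in $V$, and its \emph{complexity} $\kappa=\sum(n_i-1)$ satisfies
\[
2R(\kappa+1)\le f\le q .
\]
Thus $\kappa\le p-1$, and $W[0,q]$ is a region of height $q$. In any region all of $S_0,\dots,S_f$ are incompressible, by an innermost disc argument. A region is irreducible because $J$ is connected. So Lemma~\ref{lem:avg} applies with $F=S_0\cup G$.

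Call an essential annulus in $V$ \emph{deep} if it has a boundary curve on $G$ and cannot be isotoped off $S_{f-2R}$. Write $i(\cdot,\cdot)$ for geometric intersection number.

\begin{lem}\label{lem:deep}
If $d$ is a boundary curve of a deep annulus $A$, and $P$ is an essential surface in $V$, then $i(d,\bd P)\le6|\chi(P)|/R$.
\end{lem}

\begin{proof}
The levels $S_{f-2R},S_{f-2R+2},\dots,S_f$ bound $R$ slabs. Isotope $A$ and $P$ so that their curves of intersection with these levels are non-trivial. Arrange also that the curves of $A$ and $P$ meet minimally on these levels and on $F$, and that $A\cap P$ has no trivial circles. The levels cut $P$ into surfaces of non-positive Euler characteristic. So its part $P'$ in some slab has $|\chi(P')|\le|\chi(P)|/R$. Since $A$ is deep, it contains an annulus $A'$ that crosses this slab.

Every arc of $A\cap P$ joins the two boundary curves of $A$. Otherwise an outermost arc in $A$ would be boundary-parallel in $P$ too, and would give a bigon in $F$. Hence $i(d,\bd P)$ is at most the number of \emph{crossing arcs}, meaning arcs of $A'\cap P'$ that join the two sides of the slab.

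Suppose a crossing arc is adjacent on both sides to rectangles of $P'$ cut out by crossing arcs. The interiors of these rectangles miss $A'$, since any other arc of intersection in them would give a bigon on a level. The annulus $A'$ cuts the slab, with the knot filled in, into two balls. The rectangles lie on opposite sides of $A'$ and cut each ball in two. As there are no bigons, each of the four resulting balls has a puncture in its left face. Shrinking them slightly gives four disjoint columns, contrary to Lemma~\ref{lem:col}.

So no annulus component of $P'$ contains a crossing arc, and no three crossing arcs are parallel in $P'$. The other components contain at most $3|\chi(P')|$ parallel classes of disjoint essential arcs. Thus there are at most $6|\chi(P')|$ crossing arcs.
\end{proof}

\subsection{Finitely many compressions}

Call a curve in $F$ \emph{bounding} if it is null-homotopic in $F\cup\overline{Y\setminus V}$. By Dehn's lemma, a non-trivial bounding curve lies on $G$ and bounds a disc in one of the balls $B_i$, disjoint from $J$. The next argument is standard in the study of handle additions; compare \cite{SWu93}.

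\begin{lem}\label{lem:planar}
Every region contains an essential planar surface with exactly one non-bounding boundary curve.
\end{lem}

\begin{proof}
Take a compressing disc $E$ for $S_0$ in $Y$, transverse to $G$. Among $\bd E$ and the circles of $E\cap G$, choose an innermost non-bounding one. The component of $E\setminus G$ just inside it has all its other boundary curves bounding, and so must lie in $V$. Thus $V$ contains a connected planar surface with exactly one non-bounding boundary curve. Choose such a surface $P$ with the fewest boundary curves. It is not a disc, since $F$ is incompressible. It is incompressible, since a compression would give a smaller example.

A boundary compression either merges two curves or splits one. The three curves involved bound a pair of pants in $F$, so if two are bounding, so is the third. Merging therefore gives a smaller example. Splitting a curve $c$ into $c',c''$ divides $P$ into two surfaces, each with fewer boundary curves. If $c$ is non-bounding, then so is one of $c',c''$, and we keep its surface. If $c,c',c''$ are all bounding, we keep the surface containing the old non-bounding curve. If $c$ is bounding and $c',c''$ are not, we keep the other surface. Each case contradicts minimality.
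\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Say that two regions of height $f$, possibly in different unknots, have the same \emph{type} if they are homeomorphic as pairs $(V,F)$ by a map that is the identity on $W[0,f]$. We show by induction on $\kappa$ that, for each type, one finite set of curves works for all unknots having a region of that type. The case $V=W[0,q]$ is the proposition.

Let $P$ be given by Lemma~\ref{lem:planar}, with $k\ge1$ bounding curves. These are non-trivial, and are not meridians, so $\kappa\ge1$. In particular the case $\kappa=0$ is vacuous.

Let $\mathcal D$ be the set of isotopy classes of non-peripheral curves on $G$ that are boundary curves of deep annuli. Lemma~\ref{lem:deep} shows that they have zero intersection with the boundary of every essential annulus. In particular they are pairwise disjoint, so $|\mathcal D|\le2\kappa<2p$. The same lemma gives
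\[
\sum_{d\in\mathcal D}i(d,\bd P)\le\frac{12p(k-1)}{R}<\frac k2 .
\]
So more than half of the bounding curves of $P$ can be isotoped off $\mathcal D$. Take $\phi$ from Lemma~\ref{lem:avg}. One of these curves, say $c$, has $|\phi(c)|\le4C$.

Twists along annuli with both boundary curves on $S_0$ act trivially on $G$. Twists along deep annuli fix the class of $c$, and their actions on $G$ commute with those of all twists. Deleting both kinds from $\phi$ therefore leaves a homeomorphism $\phi_1$ with $\phi_1(c)=\phi(c)$ up to isotopy. The remaining annuli can be isotoped to the right of $S_{f-2R}$, so we may take $\phi_1$ to be the identity on $W[0,f-2R]$.

Let $V'\subset Y$ be $V$ together with a neighbourhood of the disc bounded by $c$. Only finitely many curves have length at most $4C$. Hence $V'$ is one of finitely many manifolds, depending only on the type of $V$, up to homeomorphism fixing $W[0,f-2R]$. The disc splits one of the balls $B_i$ in two, and this lowers $\sum(n_i-1)$ by one.

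Consider each possibility for $V'$ in turn. If $S_{f-2R}$ compresses in $V'$, put the boundary of one compressing disc into our finite set. Otherwise, compress the new punctured spheres into $V'$ as far as possible, using discs that miss $S_{f-2R}$. Each compression cuts off a part not containing $S_0$, which we add to the removed ball. This reduces the number of punctures and does not increase $\sum(n_i-1)$. We end with a region of height $f-2R$ and complexity less than $\kappa$. Making these choices once for each $V'$ gives finitely many types, and the inductive hypothesis applies to them.
\end{proof}

\subsection{Thinning on the lattice}

The last step is a rearrangement familiar from thin position; compare \cite{Wu04}.

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Proposition~\ref{prop:finite}, it suffices to fix a curve $c\subset S_j$ and a side, say the right, and to find one replacement that works in every unknot $J$ in which $c$ bounds a compressing disc on that side.

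One arc of $J$ to the right of $S_j$ joins the last visits of $\gamma_1$ and $\gamma_2$. All the others lie inside $w$. The curve $c$ cuts $S_j$ into discs $D'$ and $D''$, where $D''$ contains both ends of the long arc. By Lemma~\ref{lem:morse}(a), regard the part of $w$ to the right of $S_j$ as a Morse tangle $T\subset[0,h]\times S^2$ of width less than $N$. Let $T'$ consist of the arcs with ends in $D'$, and let $T''=T\setminus T'$. Then $T'$ is non-empty and does not reach level $h$.

Choose a homeomorphism $g'$ of $S^2$, isotopic to the identity rel the punctures in $D'$, that moves the projection of $T'$ into the interior of $D'$. Choose $g''$ similarly for $T''$ and $D''$. Replace $T$ by $g'(T')\cup g''(T'')$, followed by the braid that undoes $g''$ at the right end. Taken separately, each of the two parts keeps its isotopy class, and $c$ bounds a disc separating them.

A tangle in a ball that is split by a disc with boundary $c$ is determined by $c$ and the separate isotopy classes of its two parts. Indeed, all such discs are isotopic in the ball, and the ball can be shrunk into either side of the disc while fixing the part on that side. Applying this to the whole tangle to the right of $S_j$ shows that the replacement preserves the knot type.

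The two parts now lie in disjoint cylinders, so we can reparametrize them independently. Make their critical levels distinct, and let $a(t),b(t)$ be their numbers of points at a regular level $t$. Let $t_1$ be just past the first critical level at which one of these falls below its initial value. Such a level exists because $T'$ ends. Name the parts so that $a(t_1)<a(0)$. For $t\le t_1$ we then have $b(t)\ge b(0)$ and $a(t)\ge a(t_1)$.

Run the first part up to $t_1$ while the second waits, then run the second up to $t_1$, and then run both together. In the first two stages the numbers of points are $a(t)+b(0)$ and $a(t_1)+b(t)$. Both are at most $a(t)+b(t)<N$. Between these stages there are $a(t_1)+b(0)<2p$ points. Perturb the tangle off the line $\mathbb R\times\{\infty\}$ and apply Lemma~\ref{lem:morse}(b).
\end{proof}

\section{Blocks with no 2-sections are exponentially rare}\label{sec:gap}

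The generating function of a set of blocks is $\sum u^{|w|}$.

\begin{thm}\label{thm:gap}
There are $0<u_*<u_1$, depending only on $\tube$, such that the generating function of $\cB_{0_1}$ has radius of convergence $u_*$, while for every $L$ the generating function of the blocks in $\cB_L$ with no 2-section converges at $u_1$.
\end{thm}

We use standard ergodic theory, as in \cite{Wal82}. For an invariant probability measure $\nu$ on configurations, let $h(\nu)$ be its entropy, and let $e(\nu)\in[1,N]$ be the mean number of vertices per hinge. For a subshift $Z$ put
\[
\Psi(Z,u)=\max_\nu\,\{h(\nu)+e(\nu)\log u\},
\]
the maximum being over invariant measures on $Z$, with $\Psi(\emptyset,u)=-\infty$. For non-empty $Z$ the maximum is attained at an ergodic measure, and it increases continuously and strictly in $u$ from $-\infty$ to $+\infty$.

If a set $\cB$ of blocks is closed under taking sub-blocks, and $Z$ is the set of configurations all of whose blocks lie in $\cB$, then
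\begin{equation}\label{eq:var}
\lim_{s\to\infty}\frac1s\log\sum_{w\in\cB\text{ of span }s}u^{|w|}=\Psi(Z,u).
\end{equation}
For the blocks that appear in $Z$, this is the variational principle. To pass to all of $\cB$, fix a span $t$. By compactness there is $t'$ such that every span-$t$ sub-block of a member of $\cB$, at distance at least $t'$ from both ends, appears in $Z$. Cut a long block into such sub-blocks and two bounded remainders, and let $t\to\infty$.

Define $u_*$ by $\Psi(X_{0_1},u_*)=0$. The first assertion of Theorem~\ref{thm:gap} follows from \eqref{eq:var}. Write $\Phi(\nu)=h(\nu)+e(\nu)\log u_*$, so that $\Phi\le0$ on $X_{0_1}$. The next lemma is a form of the pattern insertion argument \cite{Kes63,Mad99}.

\begin{lem}\label{lem:insert}
Let $\nu$ be ergodic on $X_{0_1}$, with $\Phi(\nu)=0$, and call certain blocks of span one \emph{marked}. Let $w$ be a block of positive probability. Let $\mathcal W$ be a finite set of blocks, each containing a marked block, such that any occurrence of $w$ in an unknot can be replaced by some member of $\mathcal W$ to give an unknot. Then marked blocks have positive probability.
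\end{lem}

\begin{proof}
Suppose not, and give each block $v$ the weight $u_*^{|v|}$. By the ergodic theorem there is $\delta>0$ such that, with probability tending to one, a span-$s$ block contains no marked block and at least $\delta s$ disjoint copies of $w$. By the Shannon--McMillan--Breiman theorem, these blocks have total weight at least $e^{-o(s)}$.

In such a block choose $m=\lfloor\eta s\rfloor$ of the copies, and replace them one after another. The result lies in $\cB_{0_1}$. For a constant $C\ge1$, it has span at most $Cs$, and at least $C^{-m}$ times the original weight. Given the list of replacements used, we can undo them from left to right, locating each by its first marked block. So each result arises at most $|\mathcal W|^m$ times. The blocks of $\cB_{0_1}$ with span at most $Cs$ therefore have total weight at least
\[
\Bigl(\frac{\delta s}{m}\Bigr)^m\bigl(C|\mathcal W|\bigr)^{-m}e^{-o(s)} .
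\]
For $\eta=\delta/(2C|\mathcal W|)$ this grows exponentially in $s$, contradicting \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $X^{(k)}$ be the subshift of unions of $k$ pairwise disjoint members of $X_{0_1}$. It is empty for $k>N/2$.

\emph{Step 1: if $k\ge2$ and $\nu$ is ergodic on $X^{(k)}$, then $\Phi(\nu)<0$.} The union map is a factor map from the subshift of disjoint $k$-tuples onto $X^{(k)}$. So $\nu$ lifts to an ergodic measure on $k$-tuples, with ergodic marginals $\nu_1,\dots,\nu_k$ on $X_{0_1}$. Entropy is subadditive and $e$ is additive, so $\Phi(\nu)\le\sum\Phi(\nu_i)\le\Phi(\nu_1)$.

Mark the span-one blocks that occupy all $N$ sites. They have $\nu_1$-probability zero, since the second configuration meets every hinge. On the other hand, after any section with $m<N$ edges we can insert a block, isotopic to the trivial braid, that contains a marked block. To do so, slide the tokens along the snake path to $v_1,\dots,v_m$, run the last one to $v_N$ within a single hinge, and slide them all back. Lemma~\ref{lem:insert} now shows that $\Phi(\nu_1)<0$.

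\emph{Step 2: if $\nu$ is ergodic on $X_{0_1}$ and $\Phi(\nu)=0$, then 2-sections have positive probability.} By Theorem~\ref{thm:pair} and Step 1, almost every configuration consists of two strands. Let $2p$ be the least size of a section that has positive probability. Then $2p<N$, since otherwise there would be $N$ straight strands.

Suppose $p\ge2$. Almost surely there are $2p$-sections arbitrarily far in both directions. Choosing them far enough apart produces a neck. There are countably many blocks, so some neck has positive probability. Mark the span-one blocks whose right end has fewer than $2p$ points. Theorem~\ref{thm:thin} and Lemma~\ref{lem:insert} give them positive probability, contrary to the choice of $p$.

\emph{Step 3.} Let $\hat X$ be the subshift of configurations in $\bigcup_kX^{(k)}$ with no 2-section. By Steps 1 and 2, every ergodic measure on $\hat X$ has $\Phi<0$. The maximum is attained, so $\Psi(\hat X,u_*)<0$. Hence $\Psi(\hat X,u_1)<0$ for some $u_1>u_*$. For any $L$, Theorem~\ref{thm:pair} shows that every ergodic measure on the configurations in $X_L$ with no 2-section is carried by $\hat X$. The theorem follows from \eqref{eq:var}.
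\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (b) and (c). An embedding is a connected sum of the closures of its pieces, so $\ell_\tube(L)\le f_L$. Equality is clear for prime $L$. If a knot embeds in $\tube$, then so does each prime factor, by Proposition~\ref{prop:trunk}. Concatenating these embeddings through 2-sections gives equality for knots. For $\tube^*$, equality will follow from (a) and \eqref{eq:old}.

Suppose an embedding of the link in (c) had four non-trivial pieces. By uniqueness of prime decomposition, one would close to the Borromean rings. Its closing arcs lie on at most two of the three components. The third would be an unknotted component of $L$, and $L$ has none. This proves (c).

We turn to (a), and write $\ell=\ell_\tube(L)$. Call a piece \emph{interior} if it lies between two 2-sections. Pushing out one edge at each end of an embedding makes all its non-trivial pieces interior. Since $L$ is non-split, deleting the first and last hinge of a piece leaves either nothing or a block in $\cB_L$ with no 2-section. By Theorem~\ref{thm:gap}, the generating function of all pieces of embeddings of $L$ converges at $u_1$.

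A trivial interior piece consists of two arcs from left to right. For ordered pairs $\sigma,\tau$ of distinct sites, let $T_{\sigma\tau}(u)$ be the generating function of the trivial interior pieces whose arcs take $\sigma$ to $\tau$. The matrix $T(u)$ is analytic for $|u|<u_1$. For $u>0$ it is irreducible, since two tokens can be slid to any ordered pair of sites. Strings of trivial pieces are counted by
\[
U(u)=\sum_{j\ge0}T(u)^j=(I-T(u))^{-1}.
\]

Let $\rho(u)$ be the Perron eigenvalue of $T(u)$. Strings of trivial pieces lie in $\cB_{0_1}$, so $\rho(u)<1$ for $u<u_*$. Conversely, every block in $\cB_{0_1}$ is such a string between two blocks with no interior 2-section, where any of the three parts may be empty. If $\rho(u_*)<1$, the generating function of $\cB_{0_1}$ would therefore converge beyond $u_*$. Hence $\rho(u_*)=1$. The Perron eigenvalue is simple and $\rho'(u_*)>0$, so near $u_*$
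\begin{equation}\label{eq:pole}
U(u)=\frac{\mathbf r\,\mathbf l^{\mathsf T}}{1-u/u_*}+\text{analytic},
\end{equation}
with positive vectors $\mathbf r$ and $\mathbf l$.

Suppose $|u|\le u_*$ and $I-T(u)$ is singular. The equality case of the Perron--Frobenius theorem gives $|u|=u_*$ and $T(u)=DT(u_*)D^{-1}$, with $D$ diagonal. Thus $T_{\sigma\sigma}(u)=T_{\sigma\sigma}(u_*)$. This series has non-negative coefficients and contains the term $u^2$, from two straight strands, so $u=\pm u_*$. We can therefore choose $u_2\in(u_*,u_1)$ such that $U$ has no poles in $|u|\le u_2$ other than $\pm u_*$.

An embedding of $L$ with a 2-section consists of two end pieces, $j\le\ell$ non-trivial interior pieces, and $j+1$ strings of trivial pieces between them. The link type depends on each string only through its ordered ends $\sigma_i,\tau_i$. To count each string once, list the sites of $\sigma_i$ in the order of the snake path. Then
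\begin{equation}\label{eq:gf}
\sum_np_{\tube,n}(L)u^n=C_\emptyset(u)+\sum_{j=0}^{\ell}\ \sum_{\sigma_0,\tau_0,\dots,\sigma_j,\tau_j}C_{\boldsymbol\sigma,\boldsymbol\tau}(u)\prod_{i=0}^jU_{\sigma_i\tau_i}(u).
\end{equation}
Here $C_\emptyset$ counts the embeddings with no 2-section, and $C_{\boldsymbol\sigma,\boldsymbol\tau}$ counts the choices of the other $j+2$ pieces that produce $L$. These series have non-negative coefficients and converge at $u_1$. At least one with $j=\ell$ is non-zero.

By \eqref{eq:pole}, the function \eqref{eq:gf} has a pole of order exactly $\ell+1$ at $u_*$, with a positive coefficient of $(1-u/u_*)^{-\ell-1}$. It is even, and has no singularities in $|u|\le u_2$ other than $\pm u_*$. Subtracting the two principal parts and applying Cauchy's estimate gives, for even $n$,
\[
p_{\tube,n}(L)=Q_L(n)\,u_*^{-n}+O(u_2^{-n}),
\]
with $Q_L$ as stated. The case $L=0_1$ shows that $\mu=1/u_*$. Take $\theta=u_*/u_2$.
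\end{proof}

\section{Amplitudes and the size of the linked region}\label{sec:size}

Simulations suggest that prime factors occur independently, with Poisson statistics \cite{BOS10,CDSSU26}. In a tube the amplitudes have exactly this form.

\begin{cor}
There are constants $\lambda_{K'}>0$, one for each oriented prime knot $K'$ embeddable in $\tube$, with the following property. Suppose $K$ embeds in $\tube$ and, with some orientation, is the sum of $m_i$ copies of each of the distinct oriented primes $K_i$. Then the constant in \eqref{eq:knots} is
\[
B_K=\epsilon_K\prod_i\frac{\lambda_{K_i}^{m_i}}{m_i!},
\]
where $\epsilon_K=1$ if $K$ is invertible and $\epsilon_K=2$ otherwise.
\end{cor}

\begin{proof}
Count oriented polygons, and order each 2-section with its right-moving edge first. Let $T_{K'}(u)$ be the matrix of interior pieces of oriented type $K'$, and put $\lambda_{K'}=\mathbf l^{\mathsf T}T_{K'}(u_*)\mathbf r$. The pole of highest order comes from polygons with trivial end pieces and $f_K$ prime interior pieces. These pieces can be ordered in $f_K!/\prod m_i!$ ways. By \eqref{eq:pole}, each order multiplies the leading term for the unknot by $(1-u/u_*)^{-f_K}\prod\lambda_{K_i}^{m_i}$. Extracting coefficients gives the ratio $\prod(\lambda_{K_i}n)^{m_i}/m_i!$ for oriented polygons. Finally, a polygon of type $K$ has $2/\epsilon_K$ orientations of the chosen oriented type.
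\end{proof}

Following \cite{BIA}, the \emph{size of the linked part} of an embedding is the total length of its non-trivial pieces. For $\tube^*$ it is shown there that linear size is exponentially rare, and that bounded size has probability bounded away from zero. We obtain an exponential tail in every tube.

\begin{cor}
There is $v>1$, depending only on $\tube$, such that for all $n$ and $m$ the proportion of $n$-edge embeddings of $L$ whose linked part has size at least $m$ is at most $C_Lv^{-m}$. In particular the mean size is bounded, so $L$ is strongly localized.
\end{cor}

\begin{proof}
Put $v=u_1/u_2$, and give each edge of a non-trivial piece the extra weight $v$. In \eqref{eq:gf} this changes only the series $C$, which remain analytic for $|u|<u_2$. The weighted count is therefore $O(n^\ell\mu^n)$. Divide by $p_{\tube,n}(L)$ and apply Markov's inequality.
\end{proof}

\section{Discussion}\label{sec:disc}

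Theorem~\ref{thm:main} settles Conjecture~\ref{conj}. Each power of $n$ comes from a non-trivial piece that can slide along the tube independently of the others. For knots every prime factor can do this. For links the linear order of the tube can force several factors into one piece. That obstruction is absent in $\mathbb Z^3$, so part (c) says nothing against the unconfined conjecture.

The proof gives no explicit value of $\theta$, and no control as the tube widens. Both topological steps use a bound on the number of strands crossing a plane. Equality of the growth rates in $\mathbb Z^3$ would follow from Theorem~\ref{thm:main} if the growth rate of each knot type in $\mathbb Z^3$ were the limit of its growth rates in tubes. This is known for the unknot (see \cite[Section 2.1]{BIA}), but the proof concatenates many polygons, which does not preserve a non-trivial knot type. We have not been able to prove it in general.

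\end{document}
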